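\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{defi}{Definition}

\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{ques}[defi]{Question}
\newtheorem{ex}[defi]{Example}

\theoremstyle{remark}
\newtheorem{sclaim}{Claim}[defi]

\newcommand{\re}{{\upharpoonright}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\MM}{{\mathbb M}}
\renewcommand{\SS}{{\mathbb S}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\af}{{\mathfrak a}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\add}{{\mathsf{add}}}
\newcommand{\lev}{{\mathrm{lev}}}
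\newcommand{\tr}{{\mathrm{tr}}}
\newcommand{\sub}{\subseteq}
\newcommand{\sem}{\setminus}
\newcommand{\twoom}{2^\omega}
\newcommand{\twolom}{2^{<\omega}}
\newcommand{\omlom}{\omega^{<\omega}}
\newcommand{\omom}{\omega^\omega}
\newcommand{\ha}{{}^\frown}

\title{Additivity of the Marczewski ideal and the Sacks collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove in ZFC that Sacks forcing $\SS$ collapses the continuum $\cc$ exactly to the additivity of the
Marczewski ideal $s^0$. Previously this was known under the hypothesis $\dd = \cc$.
\end{abstract}



\section{Introduction}

We show in ZFC that the cardinals collapsed by Sacks forcing $\SS$ are precisely those in the interval
$(\add (s^0), \cc]$, where $\add (s^0)$ is the additivity of the {\em Marczewski ideal} (Corollary~\ref{main} below).
This is derived from a theorem on maximal antichains, which we prove for a class of tree forcings containing both
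Sacks and Silver forcing (Theorem~\ref{sap} in Section 3). Judah, Miller and Shelah~\cite{JMS92} characterized
the collapse by $\add (s^0)$ under Martin's axiom, and Repick\'y~\cite{Re03} weakened the hypothesis to $\dd = \cc$.
As far as we know, it has remained open whether any hypothesis is needed. Repick\'y's proof rests on the absence
of small uncountable maximal antichains, which is not provable in ZFC (see the discussion in Section 2).

For a tree $T \sub \twolom$, we write $[T]$ for its set of branches, $T \re m$ for its set of nodes of length at most $m$,
and $\lev (T)$ for the set of lengths of its splitting nodes. Trees are viewed as points of the compact space
${\mathcal P} (\twolom)$, so the sets $\{ S : S \re m = T \re m \}$ form a neighborhood base at $T$.
As usual, $\bb$ is the bounding number, $\dd$ the dominating number, and $\leq^*$ eventual domination.

\begin{defi}[Compact tree forcing] \label{ctf}
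A nonempty set $\TT$ of perfect subtrees of $\twolom$, ordered by inclusion, is a {\em compact tree forcing} if
\begin{enumerate}
\item (definability) $\TT$ is a $G_\delta$ subset of ${\mathcal P} (\twolom)$, and hence a Polish space,
\item (shrinking) if $T \in \TT$, $m \in \omega$, and $\U \sub \TT$ consists of fewer than $\cc$ trees incompatible with $T$,
   then there is $T' \leq T$ such that $T' \re m = T \re m$ and $[T'] \cap [U] = \emptyset$ for all $U \in \U$,
\item (grafting) every $T \in \TT$ has a function $f_T \in \omom$, with $f_T (n) > n$ for all $n$, such that the following holds:
   if $S \in \TT$, $S \re m \sub T$, and $A \sub \omega$ contains the interval $[n, f_T (n))$ for infinitely many $n$,
   then there is $S' \leq T$ with $S' \re m = S \re m$ and $\lev (S') \sub m \cup A$.
\end{enumerate}
\end{defi}

Shrinking is the incompatibility shrinking property of~\cite{BKW17}, except that a finite part of the tree is kept fixed.

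{\em Sacks forcing} $\SS$ consists of all perfect subtrees of $\twolom$. {\em Silver forcing} $\VV$ consists of the trees
determined by partial functions from $\omega$ to $2$ with coinfinite domain. Both are compact tree forcings.
Definability is clear. Incompatible conditions have only countably many branches in common, so for shrinking we
have to avoid fewer than $\cc$ points. This is possible because $T$ has $\cc$ many extensions which agree with it
up to level $m$ and have pairwise disjoint sets of branches.

For grafting, let $f_T (n)$ be so large that every node of $T$ of length $n$ is contained in a splitting node of $T$ of length
less than $f_T (n)$. Choose infinitely many disjoint intervals $[n, f_T (n)) \sub A \sem m$. For $\SS$, continue $S \re m$ inside $T$,
letting every branch split exactly once in each of these intervals and nowhere else. For $\VV$, follow $S$ below $m$, and from
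$m$ on follow $T$, assigning the value $0$ to all its free coordinates outside $A$.

\begin{defi}[Marczewski ideal]
A set $X \sub \twoom$ belongs to $s^0$ if the trees $T \in \SS$ with $[T] \cap X = \emptyset$ are dense in $\SS$.
The {\em additivity} $\add (s^0)$ is the least size of a subfamily of $s^0$ whose union is not in $s^0$.
\end{defi}

It is well known that $s^0$ is a $\sigma$-ideal containing all sets of size less than $\cc$. Thus $\add (s^0)$ is a regular
uncountable cardinal, and it is at most $\cc$.

\begin{defi}[Collapsing number]
For a forcing $\TT$, let $\kappa (\TT)$ be the least cardinal $\kappa$ such that $\TT$ forces $| \cc^V | \leq \kappa$.
\end{defi}

Baumgartner and Laver~\cite{BL79} showed that $\kappa (\SS) < \cc$ is consistent. The best known ZFC bounds are
\[ \add (s^0) \leq \kappa (\SS) \leq \bb . \]
The first inequality is from~\cite{JMS92}. The second is due to Simon~\cite{Si93}, who improved a result of Ros{\l}anowski and
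Shelah~\cite{RS96}. Our contribution is the inequality $\kappa (\SS) \leq \add (s^0)$.

The starting point is an idea of Brendle, Khomskii and Wohofsky~\cite{BKW17}. To bound the cofinalities of the Laver and Miller
ideals, they replace a maximal antichain, over which they have no control, by the fibres of a continuous function. They then
diagonalize along the fibres, using that the function is constant or one-to-one below densely many conditions.
We apply this idea to $\dd$ many continuous functions in turn. Our functions are defined on conditions rather than on branches,
and the alternative ``constant or one-to-one'' is replaced by ``countably many values or $\cc$ many values''.

Two further ingredients have earlier sources. Separating perfect trees by the intervals in which they split goes back
to~\cite{RS96,Si93}. Building an antichain in layers is familiar from work on almost disjoint refinements in
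${\mathcal P} (\omega)$~\cite{BS89,Si96}, where hypotheses such as $\dd \leq \af$ are used.



\section{The separable antichain property}

\begin{defi}
Let $\TT$ be a compact tree forcing and $\A \sub \TT$ a maximal antichain. The {\em trace} $\tr_\A (T)$ of $T \in \TT$ is the set of
members of $\A$ compatible with $T$. We call $\A$ {\em completely separable} if for all $T \in \TT$,
\begin{itemize}
\item either $\tr_\A (T)$ is countable,
\item or there are $\cc$ many $U \in \A$ with $U \leq T$.
\end{itemize}
$\TT$ has the {\em separable antichain property} if every dense open subset of $\TT$ contains a completely separable
maximal antichain.
\end{defi}

The name is borrowed from completely separable mad families. We shall use the following observation on Sacks forcing:
\begin{equation} \label{cover}
\mbox{if $\tr_\A (T)$ is countable, then $[T] \sem \textstyle\bigcup \{ [U] : U \in \tr_\A (T) \}$ is countable.}
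\end{equation}
Indeed, this set is Borel, and a perfect subset of it would give a condition incompatible with all members of $\A$.

Part (a) of the next proposition is essentially the argument of~\cite{JMS92} for $\add (s^0) \leq \kappa (\SS)$. We include it because
it is very short in the present setting.

\begin{prop} \label{collapse}
Assume $\SS$ has the separable antichain property, and let $\lambda = \add (s^0)$.
\begin{enumerate}
\item[\rm (a)] If $\mu < \lambda$ and $\varphi$ is a function from $\mu$ to the ordinals in a Sacks extension of $V$, then $V$ contains
   a sequence $(\Phi_i : i < \mu)$ of countable sets such that $\varphi (i) \in \Phi_i$ for all $i$.
\item[\rm (b)] Some union of $\lambda$ antichains is dense in $\SS$.
\item[\rm (c)] $\SS$ forces $| \cc^V | = \lambda$. In particular, $\kappa (\SS) = \lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Given a maximal antichain $\A = \{ U_\beta : \beta < | \A | \}$, use shrinking to pick
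$x_\beta \in [U_\beta] \sem \bigcup_{\gamma < \beta} [U_\gamma]$, and let $X_\A$ be the set of all $x_\beta$.
Each $[U_\gamma]$ contains fewer than $\cc$ points of $X_\A$. Since $\A$ is maximal, it follows that $X_\A \in s^0$.
If $[T] \cap X_\A = \emptyset$, then no member of $\A$ lies below $T$. So if $\A$ is also completely separable,
$\tr_\A (T)$ is countable.

Now let $\dot\varphi$ be a name for a function from $\mu$ to the ordinals. For $i < \mu$, take a completely separable maximal
antichain $\A_i$ of conditions deciding $\dot\varphi (i)$. As $\mu < \lambda$, the trees $T$ with
$[T] \cap \bigcup_{i < \mu} X_{\A_i} = \emptyset$ are dense. Below such a $T$, each $\dot\varphi (i)$ has only countably many
possible values.

(b) This is trivial if $\lambda = \cc$, so assume $\lambda < \cc$. Take $X_i \in s^0$, $i < \lambda$, whose union $X$ is not in $s^0$.
There is a perfect set all of whose perfect subsets meet $X$. After restricting the $X_i$ to this set and applying a homeomorphism
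onto $\twoom$, we may assume that $X$ meets every perfect set. Let $\A_i$ be a completely separable maximal antichain of trees
with no branch in $X_i$.

Fix $T \in \SS$. Since $[T]$ contains $\cc$ disjoint perfect sets, $| [T] \cap X | = \cc$. As $\lambda < \cc$, there is $i$ such that
$[T] \cap X_i$ is uncountable. By~(\ref{cover}), $\tr_{\A_i} (T)$ is uncountable, and so some member of $\A_i$ lies below $T$.
Hence $\bigcup_{i < \lambda} \A_i$ is dense.

(c) Let $\B_i$, $i < \lambda$, be antichains with dense union. For each $U \in \SS$, fix pairwise incompatible conditions
$U^\gamma \leq U$, $\gamma < \cc$. Let $G$ be generic. For each $i$, there is at most one pair $(U, \gamma)$ with $U \in \B_i$ and
$U^\gamma \in G$. Put $\psi (i) = \gamma$ if there is such a pair, and $\psi (i) = 0$ otherwise. By density, $\psi$ maps $\lambda$
onto $\cc^V$. By (a), $\lambda$ remains a cardinal.
\end{proof}

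To obtain (c), it would suffice to have antichains all of whose traces are countable or of size $\cc$. Under $\dd = \cc$,
Repick\'y~\cite{Re03} showed that all uncountable maximal antichains in $\SS$ have size $\cc$, so that any maximal antichain will do.
This fails in general.

\begin{ex}
It is consistent that $\SS$ has a maximal antichain of size $\aleph_1 < \cc$.
\end{ex}

By~\cite{St78}, it is consistent with $\cc > \aleph_1$ that $\twoom$ can be partitioned into $\aleph_1$ nonempty closed sets.
Every perfect set then meets some piece in an uncountable set, so the perfect kernels of the uncountable pieces give a maximal
antichain. If it were countable, the union of the countable pieces would be a Borel set of size $\aleph_1 < \cc$, which is impossible.

Thus a ZFC proof has to choose its antichains with some care.



\section{Antichains built from fibres}

We now prove that all compact tree forcings have the separable antichain property. We need a topological lemma.
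Its proof is the classical argument for escaping fewer than $\dd$ compact subsets of $\omom$. Compare the proofs that uncountable
maximal antichains in $\SS$ and in $\VV$ have size at least $\dd$~\cite{Re03,HS20,SW15}.

\begin{lem} \label{escape}
Let $X$ be a nonempty Polish space without isolated points and let $Q \sub X$ be dense. Let $\pi$ be a continuous map from $X$ to a
metric space which is one-to-one on $Q$. Assume $H \sub X$ is a dense $G_\delta$ set and $\OO$ is a family of fewer than $\dd$ open
subsets of $X$, each containing $Q$. Then $\pi$ takes $\cc$ many values on $H \cap \bigcap \OO$.
\end{lem}

\begin{proof}
Fix a complete metric on $X$ and write $H = \bigcap_k H_k$ with $H_k$ dense open. We construct open sets $W_s$ and points
$q_s \in Q \cap W_s$, for $s \in \omlom$, such that
\begin{itemize}
\item the closure of $W_{s \ha n}$ is contained in $W_s \cap H_{|s|}$ and has diameter at most $2^{- |s| - n}$,
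\item the points $q_{s \ha n}$ converge to $q_s$ as $n \to \infty$,
\item the images $\pi [W_{s \ha n}]$, $n \in \omega$, are pairwise disjoint.
\end{itemize}
Start with $W_\emptyset = X$ and any $q_\emptyset \in Q$. Suppose $W_s$ and $q_s$ are given. Since $q_s$ is not isolated, there are
distinct points $q_{s \ha n} \in (Q \cap W_s \cap H_{|s|}) \sem \{ q_s \}$ converging to $q_s$. Their images under $\pi$ are distinct
and converge to $\pi (q_s)$, which is not one of them. So these images have pairwise disjoint open neighborhoods, and any
sufficiently small neighborhoods $W_{s \ha n}$ of the $q_{s \ha n}$ are as required.

For $y \in \omom$, let $e (y)$ be the unique point of $\bigcap_k W_{y \re k}$. Then $e (y) \in H$, and $\pi \circ e$ is one-to-one.

Let $O \in \OO$. For every $s$ we have $q_s \in O$, and hence $W_{s \ha n} \sub O$ for almost all $n$. So the tree
$\{ s : W_s \not\sub O \}$ is finitely branching. Therefore there is $h_O \in \omom$ such that $y \leq h_O$ pointwise whenever
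$e (y) \notin O$. Since $| \OO | < \dd$, there is $h \in \omom$ which is not bounded by any $h_O$. Each of the $\cc$ many
$y \geq h$ satisfies $e (y) \in H \cap \bigcap \OO$.
\end{proof}

We shall apply this in spaces of conditions. This is where compactness enters: for $U \in \TT$, the set
\[ O_U = \{ S \in \TT : [S] \cap [U] = \emptyset \} \]
is open in $\TT$. For if $S \in O_U$, then by K\"onig's lemma there is $m$ such that $S \cap U$ has no node of length $m$, and this depends
only on $S \re m$.

We also use two standard facts. Every uncountable subset of a Polish space has a countably infinite subset without isolated points.
And given at most $\cc$ sets, each of size $\cc$, one can choose pairwise disjoint subsets of them which still have size $\cc$
(see~\cite{BS89}).

\begin{thm} \label{sap}
Every compact tree forcing $\TT$ has the separable antichain property.
\end{thm}

\begin{proof}
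We first define the continuous functions. Let $\{ d_\xi : \xi < \dd \}$ be a dominating family with $d_\xi (n) > n$ for all $\xi$ and $n$.
For each $\xi$, partition $\omega$ into the intervals $[i_k, i_{k+1})$, where $i_0 = 0$ and $i_{k+1} = d_\xi (i_k)$. List these intervals
without repetitions as $(I^\xi_\sigma : \sigma \in \twolom)$, and for $r \in \twoom$ put
\[ A_{\xi, r} = \bigcup_{n \in \omega} I^\xi_{r \re n} . \]
For fixed $\xi$, these sets are pairwise almost disjoint. Moreover,
\begin{equation} \label{rich}
\mbox{if $f \leq^* d_\xi$, then each $A_{\xi, r}$ contains $[n, f(n))$ for infinitely many $n$.}
\end{equation}
Let $\TT_\xi$ be the set of $S \in \TT$ such that $\lev (S) \sub A_{\xi, r}$ for some $r$. As $\lev (S)$ is infinite, this $r$ is unique,
and we call it $\pi_\xi (S)$.

A condition $S$ belongs to $\TT_\xi$ iff the $\sigma$ with $I^\xi_\sigma \cap \lev (S) \neq \emptyset$ are pairwise comparable, and then
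$\pi_\xi (S)$ is their union. Hence $\TT_\xi$ is closed in $\TT$ and $\pi_\xi : \TT_\xi \to \twoom$ is continuous. If $S' \leq S \in \TT_\xi$,
then $S' \in \TT_\xi$ and $\pi_\xi (S') = \pi_\xi (S)$. In particular, conditions from different fibres of $\pi_\xi$ are incompatible.

Let $D \sub \TT$ be dense open. By recursion on $\xi < \dd$, we construct antichains $\A_\xi \sub D \cap \TT_\xi$.
Suppose $\A_{< \xi} = \bigcup_{\eta < \xi} \A_\eta$ has been defined. Call $S$ {\em $\xi$-free} if $S \in \TT_\xi$ and $S$ is
incompatible with all members of $\A_{< \xi}$. For $T \in \TT$, let
\[ R_\xi (T) = \{ \pi_\xi (S) : S \leq T \mbox{ and $S$ is $\xi$-free} \} . \]
For those $T$ with $| R_\xi (T) | = \cc$, choose pairwise disjoint sets $R'_\xi (T) \sub R_\xi (T)$ of size $\cc$. For each such $T$ and each
$r \in R'_\xi (T)$, choose one $\xi$-free $S \leq T$ with $\pi_\xi (S) = r$. By extending $S$, we may assume $S \in D$.
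Let $\A_\xi$ be the (possibly empty) set of all trees chosen in this way.

The map $\pi_\xi$ is one-to-one on $\A_\xi$, and all members of $\A_\xi$ are $\xi$-free. So $\A = \bigcup_{\xi < \dd} \A_\xi$ is an
antichain contained in $D$. By construction,
\begin{equation} \label{greedy}
\mbox{if $| R_\xi (T) | = \cc$ for some $\xi$, then $\cc$ many members of $\A$ lie below $T$.}
\end{equation}

\begin{sclaim} \label{claim1}
$\A$ is a maximal antichain.
\end{sclaim}

\begin{proof}
Suppose $T$ is incompatible with all members of $\A$. Choose $\xi$ with $f_T \leq^* d_\xi$. By~(\ref{rich}) and grafting (with $m = 0$),
for every $r$ there is $S \leq T$ with $\lev (S) \sub A_{\xi, r}$. All these $S$ are $\xi$-free. So $R_\xi (T) = \twoom$, and
(\ref{greedy}) gives a contradiction.
\end{proof}

For the rest of the proof, fix $T \in \TT$ such that fewer than $\cc$ members of $\A$ lie below $T$. We have to show that $\tr_\A (T)$ is
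countable. By~(\ref{greedy}), $| R_\xi (T) | < \cc$ for all $\xi$. Put $\U_\xi = \tr_\A (T) \cap \A_{< \xi}$. Members of $\A$ outside
$\tr_\A (T)$ are incompatible with every extension of $T$, and therefore
\begin{equation} \label{free}
\mbox{if $S \leq T$, $S \in \TT_\xi$, and $S \in O_U$ for all $U \in \U_\xi$, then $\pi_\xi (S) \in R_\xi (T)$.}
\end{equation}

\begin{sclaim} \label{claim2}
For every $\xi < \dd$, the set $\tr_\A (T) \cap \A_\xi$ is countable, and $| \U_\xi | < \dd$.
\end{sclaim}

\begin{proof}
We use induction on $\xi$. The induction hypothesis gives $| \U_\xi | \leq | \xi | + \aleph_0 < \dd$.
Suppose $\tr_\A (T) \cap \A_\xi$ is uncountable. For each $B$ in this set, choose a common extension $S_B$ of $T$ and $B$.
It is incompatible with all members of $\U_\xi$. By shrinking, we may assume $S_B \in O_U$ for all $U \in \U_\xi$.
The values $\pi_\xi (S_B) = \pi_\xi (B)$ are pairwise distinct.

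Let $Q$ be a countably infinite set of such trees $S_B$ which has no isolated points, and let $X$ be its closure in $\TT$.
Then $X$ is a Polish space without isolated points, and it is contained in the closed set $\{ S \in \TT_\xi : S \leq T \}$.
Apply Lemma~\ref{escape} with $\pi = \pi_\xi \re X$, $H = X$, and $\OO = \{ O_U \cap X : U \in \U_\xi \}$.
Together with~(\ref{free}), it gives $| R_\xi (T) | = \cc$, a contradiction.
\end{proof}

Claim~\ref{claim2} leaves the possibility that the trace is spread over many layers. We rule this out by finding a single layer
in which every fibre is still available below $T$.

\begin{sclaim} \label{claim3}
$\tr_\A (T)$ is countable.
\end{sclaim}

\begin{proof}
Suppose not. For each $B \in \tr_\A (T)$, choose a common extension of $T$ and $B$. These extensions are pairwise distinct.
So there are distinct $B_n \in \tr_\A (T)$ and trees $S_n \leq T, B_n$, for $n \in \omega$, such that $\{ S_n : n \in \omega \}$ has no
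isolated points. Choose $\xi$ such that $f_{S_n} \leq^* d_\xi$ for all $n$. We show that $R_\xi (T) = \twoom$, which is a contradiction.

Fix $r \in \twoom$, and let
\[ Y_n = \{ S \leq S_n : \lev (S) \sub A_{\xi, r} \mbox{ and } S \in O_U \mbox{ for all } U \in \U_\xi \sem \{ B_n \} \} . \]
By Claim~\ref{claim2}, $| \U_\xi | < \dd \leq \cc$, and every extension of $S_n$ is incompatible with all members of
$\U_\xi \sem \{ B_n \}$. So $Y_n$ is nonempty, by~(\ref{rich}), grafting and shrinking. The $Y_n$ are pairwise disjoint because the $B_n$
are pairwise incompatible. Put $Y = \bigcup_n Y_n$. We check that
\begin{equation} \label{dense}
\mbox{every neighborhood of a point of $Y$ meets $Y_n$ for infinitely many $n$.}
\end{equation}

Let $S \in Y_k$ and $m \in \omega$. Since $S_k$ is not isolated, there are infinitely many $n$ with $S_n \re m = S_k \re m$.
Take any such $n$. Then $S \re m \sub S_n$. By~(\ref{rich}) and grafting, there is $S' \leq S_n$ with $S' \re m = S \re m$ and
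$\lev (S') \sub m \cup A_{\xi, r}$. As $\lev (S') \cap m = \lev (S) \cap m \sub A_{\xi, r}$, we have in fact
$\lev (S') \sub A_{\xi, r}$. Shrinking now yields $S'' \leq S'$ with $S'' \re m = S \re m$ and $S'' \in Y_n$. This proves~(\ref{dense}).

Let $X$ be the closure of $Y$ in $\TT$. It is a Polish space, and by~(\ref{dense}) it has no isolated points.
Every $S \in X$ satisfies $S \leq T$ and $\lev (S) \sub A_{\xi, r}$, since these are closed conditions.
Consider $U \in \U_\xi$.
\begin{itemize}
\item If $U$ is none of the $B_n$, then $O_U$ contains $Y$.
\item If $U = B_k$, then $O_U$ contains $\bigcup_{n \neq k} Y_n$. So $O_U \cap X$ is dense open in $X$, by~(\ref{dense}).
\end{itemize}
Let $\OO$ consist of the sets $O_U \cap X$ of the first kind. Let $H$ be the intersection of $X$ with the countably many sets $O_U$ of the
second kind. By the Baire category theorem, $H$ is a dense $G_\delta$ subset of $X$. Lemma~\ref{escape}, with $Q = Y$ and $\pi$ the identity,
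gives $S \in X$ which belongs to $O_U$ for all $U \in \U_\xi$. By~(\ref{free}), $r = \pi_\xi (S) \in R_\xi (T)$.
\end{proof}

By Claims~\ref{claim1} and~\ref{claim3}, $\A$ is a completely separable maximal antichain contained in $D$.
\end{proof}

A first consequence can be stated without reference to forcing.

\begin{cor}
For every $X \in s^0$ there is a family $\mathcal F$ of pairwise disjoint perfect sets, all disjoint from $X$, such that every perfect
set which meets $X$ in an uncountable set contains $\cc$ many members of $\mathcal F$.
\end{cor}

\begin{proof}
Let $\A = \{ U_\beta : \beta < | \A | \}$ be a completely separable maximal antichain of trees with no branch in $X$. Shrink each $U_\beta$ to
a tree $U'_\beta$ which shares no branch with any $U_\gamma$, $\gamma < \beta$. If $[T] \cap X$ is uncountable, then so is $\tr_\A (T)$,
by~(\ref{cover}). Hence the sets $[U'_\beta]$ are as required.
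\end{proof}

We can now describe the effect of a Sacks real on all cardinals and cofinalities.

\begin{cor} \label{main}
$\kappa (\SS) = \add (s^0)$. More precisely, let $\lambda = \add (s^0)$ and $\cc$ be computed in $V$, and let $G$ be $\SS$-generic over $V$.
Then in $V[G]$:
\begin{enumerate}
\item[\rm (a)] $2^{\aleph_0} = \lambda$,
\item[\rm (b)] a cardinal $\nu$ of $V$ is collapsed iff $\lambda < \nu \leq \cc$,
\item[\rm (c)] a regular cardinal $\nu$ of $V$ has cofinality $\lambda$ if $\lambda \leq \nu \leq \cc$, and remains regular otherwise.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{sap}, Proposition~\ref{collapse} applies. Its part (c) gives $\kappa (\SS) = \lambda$ and shows that the cardinals in
$(\lambda, \cc]$ are collapsed to $\lambda$. By its part (a), cardinals up to $\lambda$ are preserved, and every regular cardinal $\nu$ of $V$
has cofinality at least $\min \{ \nu, \lambda \}$ in $V[G]$. Cardinals and cofinalities above $\cc$ are preserved because $| \SS | = \cc$.
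This proves (b) and (c). Finally, every real of $V[G]$ is the image of the Sacks real under a continuous function coded in $V$.
So $V[G]$ has exactly $| \cc^V | = \lambda$ reals.
\end{proof}



\section{Problems}

The definition of the separable antichain property also makes sense for Laver forcing $\LL$ and Miller forcing $\MM$.
The proof of Theorem~\ref{sap} does not apply to them, because for trees on $\omega$ the sets $O_U$ need not be open.

\begin{ques}
Does ZFC prove that $\LL$ or $\MM$ has the separable antichain property?
\end{ques}

For the corresponding ideals $\ell^0$ and $m^0$, Goldstern, Repick\'y, Shelah and Spinas~\cite{GRSS95} proved
$\add (\ell^0) \leq \kappa (\LL)$ and $\add (m^0) \leq \kappa (\MM)$ under $\bb = \cc$.

\begin{ques}
Are $\add (\ell^0) = \kappa (\LL)$ and $\add (m^0) = \kappa (\MM)$ theorems of ZFC?
\end{ques}

Repick\'y~\cite{Re03} constructed a maximal antichain in $\SS$ which partitions $\twoom$ into $\cc$ perfect sets.
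Members of our antichains may have countably many branches in common.

\begin{ques}
Does every dense open subset of $\SS$ contain a completely separable maximal antichain whose members have pairwise disjoint
sets of branches?
\end{ques}



\end{document}
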